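\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Reflection positivity and the Yukawa--SYK equations---\\
self-tuned criticality and the conformal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal state of the large-$N$ Yukawa--SYK model is described by two coupled
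Schwinger--Dyson equations for a fermion propagator $G$ and a boson propagator $D$.
We show that they have exactly one reflection positive solution, for every positive
bare mass, coupling and flavor ratio and at every temperature. At zero temperature
the boson is always massless, it does not condense, and
$G(\tau)\sim A\tau^{-2\Delta}$, $D(\tau)\sim B\tau^{4\Delta-2}$, where $\Delta$ is
the exponent predicted by Esterlis--Schmalian and Wang. At low temperature the
propagators converge to the thermal conformal correlators. The main step compares
two formulas for the truncated trace of a product of positive Hankel operators.\\
Keywords: Yukawa--SYK model, Schwinger--Dyson equation, reflection positivity,
Hankel operator, Pick function.\\
MSC 2020: Primary 81V74; Secondary 45G15, 47B35, 81T40.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper deals with the long-time behavior of the \textit{Yukawa--SYK model}, in
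which many fermions interact with many harmonic oscillators through random cubic
couplings. Esterlis and Schmalian \cite{ES19} and Wang \cite{Wa20} proposed it as a
solvable model of a non-Fermi liquid (see also \cite{KCA20, PWDWM21}), and it has
become a building block in the theory of strange metals (\cite{PGES23}).

When the number of flavors tends to infinity, the particle-hole symmetric normal
state is described by two functions $G$ and $D$ of the imaginary time $\tau$. They
satisfy the {\it Schwinger--Dyson equations}
\begin{equation}\tag{SD}
 \Sigma=GD,\qquad \Pi=\kappa G^2,\qquad
 \frac1{\hat G(\omega)}=\omega+\hat\Sigma(\omega),\qquad
 \frac1{\hat D(\omega)}=\omega^2+m^2-\hat\Pi(\omega).
\end{equation}
The hat denotes the sine transform for $G,\Sigma$ and the cosine transform for
$D,\Pi$. We have chosen the unit of time so that the coupling constant is $1$. The
remaining parameters are the bare mass $m>0$, the inverse temperature
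$\beta\in(0,\infty]$, and a number $\kappa>0$ proportional to the ratio of fermions
to bosons. Equations (14) and (15) of \cite{ES19} correspond to $\kappa=2$. The
solutions of physical interest are the {\it reflection positive} ones, i.e., those
with a positive spectral measure.

The papers cited above make three predictions, for all values of $m$ and $\kappa$.
\begin{itemize}
\item[(P1)] (Self-tuned criticality) For $\beta=\infty$ the renormalized mass
vanishes, i.e., $m^2=\hat\Pi(0)$, although no parameter has been adjusted.
\item[(P2)] (Power laws) For $\beta=\infty$ and $\tau\to\infty$ we have
$G(\tau)\sim A\tau^{-2\Delta}$ and $D(\tau)\sim B\tau^{4\Delta-2}$, where $\Delta$ is
the root in $(\frac14,\frac12)$ of
\[ (1-4\Delta)\cot(2\pi\Delta)=\kappa\,(1-2\Delta)\tan(\pi\Delta). \]
For $\kappa=2$ this gives $\Delta=0.42037\ldots$
\item[(P3)] (Conformal limit) For large $\beta$ and $\tau$ of order $\beta$, the same
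laws hold with $\frac\beta\pi\sin\frac{\pi\tau}\beta$ in place of $\tau$, and
$m^2-\hat\Pi(0)$ vanishes like $\beta^{1-4\Delta}$.
\end{itemize}
They are obtained by inserting a power law into (SD) and are supported by numerical
solutions. The conformal form also enters as an ansatz in recent work on the model
(\cite{WJHL26}) and on related melonic theories (\cite[\S4.4]{FT26}). To our
knowledge, none of (P1--3) has been proved. The closest rigorous results concern the
purely fermionic SYK model, for which \cite{GPSZ26} determines the free energy at
high temperature and \cite{He26} at all positive temperatures. The latter paper also
proves existence and uniqueness for the fermionic Schwinger--Dyson equation at
positive temperature.

We prove all three predictions for every $m>0$ and $\kappa>0$. The equations have a
unique reflection positive solution for each $\beta\in(0,\infty]$
(Theorem~\ref{thm:exist}), and (P1), (P2), (P3) are Theorems~\ref{thm:tuning},
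\ref{thm:main} and \ref{thm:thermal}. These are statements about the equations (SD).
We do not derive (SD) from the random Hamiltonian, and we do not treat the
superconducting solutions of the larger system in \cite{ES19}.

The hardest of the three is (P2). At long times the equations are invariant under
$(G,D)\mapsto(cG,c^{-2}D)$. Counting dimensions therefore determines only the order
of the product $G^2D$ and says nothing about $\Delta$. In particular, one has to
exclude that the local exponent $-\tau G'/G$ keeps oscillating on a logarithmic scale.

Our argument uses the positive Hankel kernels $F(s+t)$ defined by the four functions
in (SD). The trace of the product of two such kernels is
$\int_0^\infty\tau F_1F_2\,d\tau$. It can be expressed through the symbols $\hat F_j$,
and (SD) says that at low frequency the symbols of $G$ and $\Sigma$, and those of $D$
and $-\Pi$, are essentially reciprocal. We apply these trace formulas to the inequality
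\[ D(\tau)\int_1^\infty\big(G(s\tau)-s^{-2\Delta}G(\tau)\big)^2\,ds\geq0 .\]
Its left side then splits into a fermionic and a bosonic part. Each is a linear term
minus a non-negative remainder, which measures the deviation from a pure power. The
linear terms cancel exactly when $\Delta$ solves the equation in (P2). Hence the
remainders, summed over all scales, are finite.\\

\nin{\bf Structure of this paper:} Section~\ref{sec:1} introduces reflection positive
functions, their symbols, and the notion of a solution. In Section~\ref{sec:2} we
derive a priori bounds at zero temperature, which include (P1). Existence and
uniqueness follow in Section~\ref{sec:3}. Section~\ref{sec:4} contains the trace
formulas and the proof of (P2), and Section~\ref{sec:5} deduces (P3). Some classical
integrals are listed in Appendix~\ref{app:a}.\\

\nin{\bf Notation:}
\begin{itemize}
\item $c$ and $C$ are positive constants that may change from line to line. They may
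depend on $m$, $\kappa$ and the zero temperature solution under consideration.
\item $u\asymp v$ means $cv\leq u\leq Cv$, and $u\sim v$ means $u/v\to1$.
\item A positive function $u$ is {\it almost increasing} if $u(s)\leq Cu(t)$ for $s\leq t$.
\item For $\beta<\infty$ and $k\in\Z$, we put $\omega_k:=\pi k/\beta$.
\end{itemize}

\section{Hankel symbols and the Schwinger--Dyson equations}
\label{sec:1}

In this section we describe the class in which (SD) is solved and record two
elementary facts about it.

\begin{defn} For $0<\beta<\infty$, let $\cP_\beta$ be the cone of all functions
\[ F(\tau)=\int_{[0,\infty)}\frac{\cosh\lambda(\beta/2-\tau)}{\cosh(\lambda\beta/2)}
\,d\rho_F(\lambda),\qquad 0\leq\tau\leq\beta,\]
where $\rho_F$ is a finite positive measure. For $\beta=\infty$ we replace the
integrand by $e^{-\lambda\tau}$. We call these functions {\it reflection positive}.
Their {\it odd and even symbols} are defined for $\omega\neq0$ by
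\[ F^s(\omega):=\int\frac{2\omega}{\omega^2+\lambda^2}\,d\rho_F(\lambda),\qquad
F^c(\omega):=\int\frac{2\lambda\tanh(\beta\lambda/2)}{\omega^2+\lambda^2}\,d\rho_F(\lambda),\]
with $\tanh$ replaced by $1$ if $\beta=\infty$. We also put $F^c(0):=2\int_0^{\beta/2}F$.
\end{defn}

Each $\cP_\beta$ is closed under products. For $\beta<\infty$ we have
\begin{equation}\label{eq:coeff}
F^s(\omega_k)=\int_0^\beta F\sin(\omega_k\tau)\,d\tau\quad(k\mbox{ odd}),\qquad
F^c(\omega_k)=\int_0^\beta F\cos(\omega_k\tau)\,d\tau\quad(k\mbox{ even}).
\end{equation}
For $\beta=\infty$ and $F(\infty)=0$, the symbols are the improper integrals
$2\int_0^\infty F\sin(\omega\tau)\,d\tau$ and $2\int_0^\infty F\cos(\omega\tau)\,d\tau$.
For every $F\in\cP_\infty$, the function $F^c$ is integrable and
\begin{equation}\label{eq:inversion}
F(\tau)=F(\infty)+\frac1\pi\int_0^\infty F^c(\omega)\cos(\omega\tau)\,d\omega .
\end{equation}
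Differentiating under the integral, we see that $u=F^s$, $u=F^c$ and, for integrable
$F$, also $u=F^c(0)-F^c$ satisfy
\begin{equation}\label{eq:logder}
|\omega u'(\omega)|+|\omega^2u''(\omega)|\leq Cu(\omega)\quad\mbox{ for }\quad\omega>0 .
\end{equation}

Up to a constant factor, $F^s$ is the symbol that Adamo, Neeb and Schober attach to
the positive Hankel operator with kernel $F(s+t)$ (\cite[Thm.~4.1]{ANS22}). They bound
it by comparison with the distribution of $\rho_F$, as in Widom's boundedness
criterion \cite{Wi66}. We need a two-sided comparison of this type at each scale.

\begin{lem}\label{lem:compare} For $F\in\cP_\infty$ and $\tau>0$, the following hold
with absolute constants:
\begin{itemize}
\item[\rm(a)] $F^s(1/\tau)\asymp\tau^{-1}\int_0^\tau sF(s)\,ds$.
\item[\rm(b)] $F^c(0)-F^c(1/\tau)\asymp\int_0^\infty\min(1,s/\tau)^2F(s)\,ds$ if $F$ is integrable.
\item[\rm(c)] $-F'(\tau)\leq\tau^{-2}F^c(1/\tau)$.
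\item[\rm(d)] $\int_0^{1/\tau}F^c(\omega)\,d\omega\leq C\big(F(\tau)+\tau^{-1}F^c(1/\tau)\big)$.
\end{itemize}
\end{lem}

\begin{proof} By linearity we may take $F(s)=e^{-\lambda s}$. Put $u=\lambda\tau$.
Both sides of (a) are comparable to $\tau/(1+u^2)$, and both sides of (b) to
$\lambda^{-1}/(1+u^2)$. Assertion (c) follows from $e^{-u}\leq1/(1+u^2)$, and (d) from
$\arctan(1/u)\leq C(e^{-u}+u/(1+u^2))$.
\end{proof}

\begin{lem}\label{lem:pick}
\begin{itemize}
\item[\rm(a)] For $\Sigma\in\cP_\beta$ there is a $G\in\cP_\beta$ with
$1/G^s(\omega)=\omega+\Sigma^s(\omega)$. It satisfies $G(0)=\frac12$ and
$\int\lambda^2\,d\rho_G=\Sigma(0)$.
\item[\rm(b)] For $\beta<\infty$, $\Pi\in\cP_\beta$ and $\mu>0$ there is a
$D\in\cP_\beta$ with
\[ 1/D^c(\omega_k)=\mu+\omega_k^2+\Pi^c(0)-\Pi^c(\omega_k)\quad\mbox{ for all even }k.\]
\end{itemize}
\end{lem}

\begin{proof} The reciprocal of a non-zero complete Bernstein function is a Stieltjes
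function (\cite[Thm.~7.3]{SSV12}). In particular, let
\[ u(\omega)=c_0+\omega^2+\int_{(0,\infty)}\frac{\omega^2}{\omega^2+\lambda^2}\,d\nu(\lambda)\]
with $c_0\geq0$ and a finite positive measure $\nu$. Then
$1/u(\omega)=\int_{[0,\infty)}(\omega^2+\lambda^2)^{-1}dn(\lambda)$ for $\omega\neq0$,
where $n$ is a positive measure. Letting $\omega\to\infty$ shows that $n$ has mass $1$.

\nin(a) Apply this to $u=\omega(\omega+\Sigma^s)$ and put $\rho_G=n/2$. The second
moment is obtained by letting $\omega\to\infty$ in
$\omega^2(1-\omega G^s)=\omega^2G^s\Sigma^s$.

\nin(b) Apply it to $u=\mu+\omega^2+\Pi^c(0)-\Pi^c(\omega)$. Here $c_0\geq\mu$, so that
$\int\lambda^{-2}dn\leq1/\mu$. The finite measure $dn/(2\lambda\tanh(\beta\lambda/2))$
defines an element of $\cP_\beta$ with the required coefficients for $k\neq0$. Adding a
non-negative constant gives the required coefficient for $k=0$.
\end{proof}

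From now on we write $\hat G=G^s$, $\hat\Sigma=\Sigma^s$, $\hat D=D^c$ and $\hat\Pi=\Pi^c$.

\begin{defn}\label{def:sol} A {\it solution at inverse temperature $\beta$} is a pair
$G,D\in\cP_\beta$ with the following properties, where $\Sigma=GD$ and $\Pi=\kappa G^2$.

\nin(a) If $\beta<\infty$, the equation for $\hat G$ in (SD) holds at $\omega_k$ for all
odd $k$, and the equation for $\hat D$ holds at $\omega_k$ for all even $k$.

\nin(b) If $\beta=\infty$, then $\hat\Pi(0)<\infty$, both equations hold for all
$\omega>0$, and
\begin{equation}\label{eq:cond}
\big(m^2-\hat\Pi(0)\big)D(\infty)=0 .
\end{equation}
\end{defn}

Thus a condensate $D(\infty)>0$ is allowed by the definition. By \eqref{eq:inversion},
the equation for $\hat D$ together with \eqref{eq:cond} is equivalent to the
distributional equation
\begin{equation}\label{eq:bosontime}
-D''+m^2D-\Pi*D=\delta_0
\end{equation}
for the even extensions of $D$ and $\Pi$ to $\R$.

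Every solution satisfies $G(0)=\frac12$. Letting $\omega\to\infty$ in (SD) as above, we
also get $\int\lambda^2d\rho_G=D(0)/2$ and
$\int\lambda\tanh(\beta\lambda/2)\,d\rho_D=\frac12$. Hence
\begin{equation}\label{eq:lip}
|G'|\leq\tfrac12\sqrt{D(0)}\quad\mbox{ and }\quad|D'|\leq\tfrac12 .
\end{equation}

\section{Self-tuned criticality}
\label{sec:2}

In this section $(G,D)$ is any solution at $\beta=\infty$, and
$L(\omega):=1/\hat D(\omega)$. We prove (P1), together with the bounds that are needed
in Section~\ref{sec:4}.

\begin{thm}{\rm(The boson is massless and does not condense)}\label{thm:tuning}
We have $m^2=\hat\Pi(0)$ and $D(\infty)=0$. Moreover:
\begin{itemize}
\item[\rm(a)] $\tau G(\tau)\asymp\hat G(1/\tau)$ for $\tau>0$, and this function is almost increasing.
\item[\rm(b)] $L(\omega)\asymp\omega\hat G(\omega)^2$ for $0<\omega\leq1$.
\item[\rm(c)] There is a $\delta>0$ with $cs^\delta\leq L(s\omega)/L(\omega)\leq Cs^{1-\delta}$
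for $1\leq s\leq1/\omega$.
\end{itemize}
\end{thm}

\begin{proof} {\bf Part 1: The fermion equation.} Put
\[ U(\tau):=\int_0^\tau sG(s)\,ds\quad\mbox{ and }\quad V(\tau):=1+\int_0^\tau s\Sigma(s)\,ds .\]
Lemma~\ref{lem:compare}(a) and (SD) give $UV\asymp\tau^2$. Since $D$ decreases, so does
$V/U$. Hence $U/\tau\asymp(U/V)^{1/2}$ is almost increasing, and there is a $\Lambda>1$
with $U(\Lambda\tau)\geq2U(\tau)$ for all $\tau$. As $G$ decreases, we obtain
\[ \tfrac12\tau^2G(\tau)\leq U(\tau)\leq U(\Lambda\tau)-U(\tau)\leq\Lambda^2\tau^2G(\tau).\]
This proves (a) and $V\asymp1/G$. Since $\tau^2\Sigma\leq2V$, it also shows that
\begin{equation}\label{eq:Pupper}
P(\tau):=\tau^2G(\tau)^2D(\tau)\leq C .
\end{equation}

\nin{\bf Part 2: The boson equation.} Let $\mu:=m^2-\hat\Pi(0)=L(0+)\geq0$ and
\[ \ell(\tau):=\mu+\int_\tau^\infty G(s)^2\,ds,\qquad
R(\tau):=\frac{\tau G(\tau)^2}{\ell(\tau)}=-\frac{\tau\ell'(\tau)}{\ell(\tau)} .\]
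For $\tau\geq1$, assertion (a) gives
\[ \tau^{-2}+\tau^{-2}\int_0^\tau s^2G(s)^2\,ds\leq C\tau G(\tau)^2\leq C\int_\tau^{2\tau}G(s)^2\,ds .\]
Hence $R\leq C$ and, by Lemma~\ref{lem:compare}(b), $L(1/\tau)\asymp\ell(\tau)$ for
$\tau\geq1$. We claim that
\begin{equation}\label{eq:Dupper}
D(\tau)\leq\frac C{\tau\ell(\tau)},\quad\mbox{ i.e., }\quad P(\tau)\leq CR(\tau)
\quad\mbox{ for }\quad\tau\geq1 .
\end{equation}
Let $\tau':=\sup\{s\colon\ell(s)\geq\ell(\tau)/2\}$. Integrating
Lemma~\ref{lem:compare}(c) over $(\tau,\tau')$ yields
$D(\tau)-D(\tau')\leq C/(\tau\ell(\tau))$. If $\tau'=\infty$, then $\mu>0$, and
$D(\tau')=0$ by \eqref{eq:cond}. If $\tau'<\infty$, then (a) gives
\[ \tfrac12\ell(\tau)=\int_\tau^{\tau'}G(s)^2\,ds\leq C\tau^{-1}\big(\tau'G(\tau')\big)^2,\]
and $D(\tau')\leq C/(\tau\ell(\tau))$ follows from \eqref{eq:Pupper}. This proves the claim.

\nin{\bf Part 3: A lower bound for $R$.} Since $V\asymp1/G$, there is a $c_0\in(0,1)$
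such that $V(s)\leq2V(\tau)$ implies $G(s)\geq c_0G(\tau)$. Now let $\Lambda:=c_0^{-2}$
and $\tau\geq1$. If $V(\Lambda\tau)\leq2V(\tau)$, then $R(\Lambda\tau)\geq R(\tau)$
because $\ell$ decreases. Otherwise
\[ V(\tau)\leq V(\Lambda\tau)-V(\tau)\leq\Lambda^2\tau^2\Sigma(\tau).\]
In this case $P(\tau)\geq c$, so that $R(\tau)\geq c$ by \eqref{eq:Dupper}, and then
$R(\Lambda\tau)\geq c$ by (a). In both cases $R(\Lambda\tau)\geq\min(R(\tau),c)$. As $R$
is positive and continuous on $[1,\Lambda]$, we conclude that $R\geq c$ on $[1,\infty)$.

\nin{\bf Part 4: Conclusion.} The bound $R\geq c$ gives
$\ell(s\tau)\leq s^{-c}\ell(\tau)$ for $s,\tau\geq1$. Hence $\mu=0$, and the lower bound
in (c) holds. Assertion (b) follows from $R\asymp1$ and (a).

Let $Q(\omega):=\int_0^\omega\hat D$. As $\hat D$ decreases, Lemma~\ref{lem:compare}(d)
and \eqref{eq:Dupper} give $Q(\omega)\asymp\omega\hat D(\omega)=\omega Q'(\omega)$ on
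$(0,1]$. Therefore $\omega^{-c}Q(\omega)$ increases on $(0,1]$, which is the upper bound
in (c). Finally, \eqref{eq:Dupper} shows that $D(\tau)\leq CQ(1/\tau)\to0$.
\end{proof}

\section{Existence and uniqueness}
\label{sec:3}

We now construct the solution. At positive temperature we use Schauder's Theorem in a
cone of spectral representations. For other Dyson equations, solutions in such cones
are constructed in \cite{CKP24, He26}. The new point here is that the boson must be
kept stable, uniformly in~$\beta$.

Uniqueness rests on an algebraic identity. For any two pairs $(G_j,D_j)$, $j=1,2$, with
$\Sigma_j=G_jD_j$ and $\Pi_j=\kappa G_j^2$, we have
\begin{equation}\label{eq:mono}
(G_1-G_2)(\Sigma_1-\Sigma_2)-\frac1{2\kappa}(D_1-D_2)(\Pi_1-\Pi_2)
=\frac{D_1+D_2}2\,(G_1-G_2)^2 .
\end{equation}

\begin{thm}{\rm(Existence and uniqueness)}\label{thm:exist}
For all $m,\kappa>0$ and $\beta\in(0,\infty]$, there is exactly one solution
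$(G_\beta,D_\beta)$. As $\beta\to\infty$, it converges locally uniformly to
$(G_\infty,D_\infty)$.
\end{thm}

\begin{proof} {\bf Part 1: Uniqueness.} For two solutions, (SD) gives
\[ (\hat G_1-\hat G_2)(\hat\Sigma_1-\hat\Sigma_2)=-\frac{(\hat G_1-\hat G_2)^2}{\hat G_1\hat G_2},\qquad
(\hat D_1-\hat D_2)(\hat\Pi_1-\hat\Pi_2)=\frac{(\hat D_1-\hat D_2)^2}{\hat D_1\hat D_2}.\]
We integrate \eqref{eq:mono} over $(0,\beta)$ and apply Parseval's formula. For
$\beta=\infty$ this is justified because $G_j,\Sigma_j\in L^2$, $\Pi_j,\hat D_j\in L^1$
and $D_j(\infty)=0$ (Theorem~\ref{thm:tuning}). The integral of the left side is
$\leq0$. Hence $G_1=G_2$, and then $D_1=D_2$ by (SD).

\nin{\bf Part 2: Existence for $\beta<\infty$.} Suppose first that $G,D\in\cP_\beta$
satisfy the equation for $\hat G$. Since $\omega\hat\Sigma(\omega)\leq2\Sigma(0)=D(0)$,
Parseval's formula gives
\begin{equation}\label{eq:sumrule}
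\int_0^\beta DG^2\,d\tau=\frac1\beta\sum_{k\text{ odd}}
\frac{\hat\Sigma(\omega_k)}{\omega_k+\hat\Sigma(\omega_k)}
\leq\frac1\beta\sum_{k\text{ odd}}\frac{D(0)}{\omega_k^2+D(0)}\leq\frac12\sqrt{D(0)} .
\end{equation}

Let $0<\eps<m^2$ and $d:=\frac1{\beta\eps}+\frac\beta{12}$. The set $\cK$ of all
$G\in\cP_\beta$ with $G(0)=\frac12$ and $\int\lambda^2d\rho_G\leq d/2$ is convex and
compact in $C([0,\beta])$. Given $(G,\mu)\in\cK\times[\eps,m^2]$, we put
$\Pi=\kappa G^2$ and define $D$ by Lemma~\ref{lem:pick}(b). As
$0<\hat D(\omega_k)\leq\omega_k^{-2}$ for $k\neq0$, the function $D$ depends
continuously on $(G,\mu)$, and
\begin{equation}\label{eq:Dconst}
\Big|D-\frac1{\beta\mu}\Big|\leq\frac\beta{12}.
\end{equation}
Lemma~\ref{lem:pick}(a), applied to $\Sigma=GD$, now defines an element $G^*\in\cK$. We
put $\mu^*:=\max(\eps,m^2-\hat\Pi(0))$. The Fourier coefficients of $G^*$ depend
continuously on $(G,\mu)$ and $\cK$ is compact, so the map $(G,\mu)\mapsto(G^*,\mu^*)$
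is continuous. By Schauder's Theorem it has a fixed point.

If $\mu=\eps$ at this fixed point, then \eqref{eq:sumrule} and \eqref{eq:Dconst} give
$\hat\Pi(0)=O(\sqrt\eps)$ as $\eps\to0$. For small $\eps$ this contradicts
$m^2-\hat\Pi(0)\leq\eps$. Hence $\mu=m^2-\hat\Pi(0)$, and we have found a solution.

\nin{\bf Part 3: The limit $\beta\to\infty$.} For even $k$ we have
$0\leq\hat\Pi_\beta(\omega_k)\leq\hat\Pi_\beta(0)<m^2$, so that
\[ \hat D_\beta(\omega_k)\big(m^2-\hat\Pi_\beta(\omega_k)\big)\leq\frac{m^2}{\omega_k^2+m^2}.\]
Summing over even $k$ and using \eqref{eq:sumrule}, we get
\[ m^2D_\beta(0)\leq\frac\kappa2\sqrt{D_\beta(0)}+\frac m2\coth\frac{\beta m}2 .\]
Thus $D_\beta(0)$ is bounded for $\beta\geq1$. By \eqref{eq:lip}, the functions
$G_\beta,D_\beta,\Sigma_\beta$ are uniformly Lipschitz, so their measures are tight.
Every sequence $\beta\to\infty$ therefore has a subsequence along which the measures
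converge weakly and the functions converge locally uniformly. The limits
$G,D\in\cP_\infty$ satisfy the equation for $\hat G$, and $\hat\Pi(0)\leq m^2$ by
Fatou's Lemma.

It remains to pass to the limit in the periodic version of \eqref{eq:bosontime}. For
$F\in\cP_\beta$, $0<s\leq\beta/2$ and $\omega\geq1/s$, we have
$F(s)\leq2\int e^{-\lambda s}d\rho_F\leq\omega F^s(\omega)$. Choose an odd $k$ with
$1/s\leq\omega_k\leq5/s$. Since $\hat G_\beta\hat\Sigma_\beta\leq1$ at $\omega_k$, we obtain
$G_\beta(s)^2D_\beta(s)\leq25/s^2$. For $|\tau|\leq T/2$ it follows that
\[ \int_{T<|s|<\beta/2}\Pi_\beta(s)D_\beta(\tau-s)\,ds
\leq\int_{T<|s|<\beta/2}\Pi_\beta(s/2)D_\beta(s/2)\,ds\leq\frac CT .\]
Hence $\Pi_\beta*D_\beta\to\Pi*D$ locally uniformly, and \eqref{eq:bosontime} holds. So
$(G,D)$ is a solution at $\beta=\infty$. By Part~1, the whole family converges to it.
\end{proof}

\section{The power laws at zero temperature}
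\label{sec:4}

In this section $(G,D)$ is the solution at $\beta=\infty$. We first fix the exponent,
then derive the trace formulas, and finally combine them to prove (P2).

\subsection{The exponent}

We consider the functions
\[ p(\zeta):=\pi\zeta\cot\frac{\pi\zeta}2\quad(|\zeta|<2),\qquad
q(\zeta):=\pi\zeta\tan\frac{\pi\zeta}2\quad(|\zeta|<1).\]
For $\frac12<a<1$ put $z:=a-1$ and $y:=2a-1$. Then
\begin{equation}\label{eq:transv}
2\frac{q'(y)}{q(y)}-\frac{p'(z)}{p(z)}
=\frac2y+\frac1{1-a}+\frac\pi{\sin\pi a}\Big(\frac1{|\cos\pi a|}-1\Big)>0 .
\end{equation}
Hence $q(y)/p(z)$ increases strictly from $0$ to $\infty$. From now on $a$ is the unique
number with
\begin{equation}\label{eq:exponent}
q(y)=\kappa\,p(z).
\end{equation}
For $\Delta:=a/2$, this is the equation in (P2). We decrease $\delta$ in
Theorem~\ref{thm:tuning} so that $\delta<\min(y,1-y)$.

For $x\leq0$ we put
\[ f(x):=\log\hat G(e^x)\quad\mbox{ and }\quad h(x):=\log L(e^x).\]
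We extend these to $C^2$-functions on $\R$ which are affine on $[1,\infty)$, with the
slopes $\zeta_f:=z$ and $\zeta_h:=y$. Let $\phi$ stand for $f$ or $h$, and put
$\gamma_f:=\frac12$ and $\gamma_h:=-\delta$. By \eqref{eq:logder}, $\phi'$ and $\phi''$
are bounded. By Theorem~\ref{thm:tuning}(b),(c), the function
$E(x,s):=e^{\phi(x+s)-\phi(x)}$ satisfies
\begin{equation}\label{eq:E}
E(x,s-t)\leq Ce^{\gamma_\phi t}e^{(1-\delta)|s|}\quad\mbox{ for }\quad x,s\in\R,\ t\geq0 .
\end{equation}
Let $\cC_\phi$ be the normed space of all $S\in C^2(\R)$ for which $S$, $S'$ and $S''$
are $O(e^{(1-\delta)s})$ for $s\geq0$ and $O(e^{\gamma_\phi|s|})$ for $s\leq0$. For
$X\geq1$ it contains the function
\[ S_{\phi,X}(s):=\int_{-X}^0e^{\phi(x+s)-\phi(x)}\,dx .\]

\subsection{Two trace formulas}

We introduce the translation invariant operators
\begin{align*}
(\cA S)(s)&:=2S(s)-\int_0^\infty\frac{S(s+r)+S(s-r)-2S(s)}{\sinh^2r}\,dr,\\
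(\cB S)(s)&:=\int_0^\infty\big(S(s+r)+S(s-r)-2S(s)\big)\frac{\cosh r}{\sinh^2r}\,dr .
\end{align*}
By \eqref{eq:hyp}, they act on $e_\zeta(s):=e^{\zeta s}$ by
\begin{equation}\label{eq:eigen}
\cA e_\zeta=p(\zeta)e_\zeta\quad\mbox{ and }\quad\cB e_\zeta=q(\zeta)e_\zeta .
\end{equation}
The traces $\int\tau\Sigma G\,d\tau$ and $\int\tau D\Pi\,d\tau$ will turn out to diverge
logarithmically. We therefore replace $2\pi^2\tau$ by the non-negative weight
\[ w_X(\tau):=4\pi\int_{e^{-X}}^{1/2}\frac{1-\cos\Omega\tau}{\Omega^2}\,d\Omega .\]
We also write $F_{[t]}(\tau):=e^tF(e^t\tau)$. Its symbols are those of $F$, evaluated at
$e^{-t}\omega$.

\begin{prop}{\rm(Trace formulas)}\label{prop:trace}
Uniformly in $X\geq1$ and $t\geq0$, we have
\begin{align}
\int_0^\infty w_X\,\Sigma\,G_{[t]}\,d\tau&=(\cA S_{f,X})(-t)+O(e^{t/2}),\label{eq:trF}\\
\int_0^\infty w_X\,D\,\Pi_{[t]}\,d\tau&=(\cB S_{h,X})(-t)+O(e^{-\delta t}).\label{eq:trB}
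\end{align}
Suppose in addition that
\begin{equation}\label{eq:regvar}
\lim_{x\to-\infty}\big(\phi(x+s)-\phi(x)\big)=\zeta_\phi s\quad\mbox{ for }\quad s\in\R,\ \phi\in\{f,h\}.
\end{equation}
Then, for $t=0$, both error terms converge as $X\to\infty$.
\end{prop}

\begin{proof} {\bf Part 1: Parseval's formula.} Let $(F_1,F_2)$ be $(\Sigma,G_{[t]})$ or
$(D,\Pi_{[t]})$. We extend both functions to $\R$, as odd functions in the first case
and as even functions in the second. Parseval's formula applies to
$(e^{i\Omega\tau}-1)F_j$ for the reasons given in the proof of
Theorem~\ref{thm:exist}. Integrating it over $\Omega$ and using the symmetry
$(\omega,\omega')\mapsto(-\omega',-\omega)$, we obtain
\begin{equation}\label{eq:pars}
\int_0^\infty w_XF_1F_2\,d\tau=\iint
\frac{(\hat F_1(\omega)-\hat F_1(\omega'))(\hat F_2(\omega)-\hat F_2(\omega'))}{(\omega-\omega')^2}
\,d\omega\,d\omega' ,
\end{equation}
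where the domain is given by $|\omega'|<\omega$ and $e^{-X}<\omega-\omega'<\frac12$.

\nin{\bf Part 2: High frequencies.} By Theorem~\ref{thm:tuning} and
$\hat G(\omega)\leq1/\omega$, we have $\hat G(\omega)\leq C\omega^{-1/2}$ and
$\hat\Pi(0)-\hat\Pi(\omega)\leq C\omega^\delta$ for all $\omega>0$. Also
$\hat\Sigma(\omega)\leq C/\omega$ and $\hat D(\omega)\leq\omega^{-2}$. For $\omega>1$,
\eqref{eq:logder} therefore bounds the integrand by $Ce^{t/2}\omega^{-7/2}$, resp.,
$Ce^{-\delta t}\omega^{\delta-4}$. Hence the part $\omega>1$ is $O(e^{\gamma_\phi t})$,
and it converges as $X\to\infty$.

\nin{\bf Part 3: Low frequencies.} For $\omega\leq1$ we substitute $\omega=e^x$ and
$\omega'=\pm e^{x-r}$ with $x\leq0$ and $r>0$. The measure
$(\omega-\omega')^{-2}d\omega\,d\omega'$ becomes $k_\pm(r)\,dx\,dr$, where
\[ k_+(r)=\frac1{4\sinh^2(r/2)}\quad\mbox{ and }\quad k_-(r)=\frac1{4\cosh^2(r/2)} .\]
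For fixed $r$, the variable $x$ runs through an interval that differs from $[-X,0]$ by a
set of measure at most $C(1+|\log r|)$.

We insert $\hat\Sigma=1/\hat G-\omega$, resp., $\hat\Pi=m^2+\omega^2-L$. Apart from the
terms coming from $\omega$ and $\omega^2$, the numerator in \eqref{eq:pars} is
$\Psi_\pm$ in the first case and $-\Psi_\pm$ in the second, where
\[ \Psi_\pm(x,r):=\big[E(x,-t)-\eps_\pm E(x,-r-t)\big]
+\big[E(x-r,-t)-\eps_\pm E(x-r,r-t)\big].\]
Here $\eps_\pm=\pm1$ for $\phi=f$, and $\eps_\pm=1$ for $\phi=h$. For $r\leq1$, $\Psi_+$
is a product of two differences of order $r$. Together with \eqref{eq:E}, this gives
\begin{equation}\label{eq:Psi}
k_\pm(r)|\Psi_\pm(x,r)|\leq Ce^{\gamma_\phi t}e^{-\delta r}.
\end{equation}
The terms coming from $\omega$ and $\omega^2$ obey the same bound with the additional
factor $\omega\hat G(\omega)\leq Ce^{x/2}$, resp., $\omega^2\hat D(\omega)\leq Ce^x$. They
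are thus absolutely integrable over $x\leq0$, $r>0$, and can be treated like the terms
in Part~2.

We now make two changes. First, we replace the $x$-interval by $[-X,0]$. By
\eqref{eq:Psi}, this costs $O(e^{\gamma_\phi t})$. Second, we replace $x-r$ by $x$ in the
second bracket of $\Psi_\pm$. This changes the $x$-integral by the integrals of
\[ \Xi_\pm(x):=E(x,-t)-\eps_\pm E(x,r-t)\]
over $[-X-r,-X]$ and $[-r,0]$. As $\Xi_+$ is of order $r$ for $r\leq1$, we have
$k_\pm(r)\,r\,|\Xi_\pm|\leq C(1+r)e^{\gamma_\phi t}e^{-\delta r}$. So the cost is again
$O(e^{\gamma_\phi t})$. For fixed $r$ and large $X$, both errors are sums of integrals
over fixed intervals and over translates of fixed intervals by $-X$. Under the
assumption \eqref{eq:regvar}, they converge by dominated convergence.

With $S=S_{\phi,X}$, the integral of $k_\pm\Psi_\pm$ has now become
\[ \sum_\pm\int_0^\infty k_\pm(r)\big(2S(-t)-\eps_\pm S(-t+r)-\eps_\pm S(-t-r)\big)\,dr .\]
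Since $k_+-k_-=1/\sinh^2r$, $k_++k_-=\cosh r/\sinh^2r$ and $\int_0^\infty4k_-=2$, this is
$(\cA S)(-t)$ for $\phi=f$ and $-(\cB S)(-t)$ for $\phi=h$.
\end{proof}

\subsection{The deviation from a pure power}

Because $a>\frac12$ and $\delta>0$, the following linear functionals are bounded on
$\cC_f$, resp., $\cC_h$:
\[ \cL_f(S):=\int_0^\infty e^{-at}(\cA S)(-t)\,dt-\frac{(\cA S)(0)}y,\qquad
\cL_h(S):=\int_0^\infty(\cB S)(-t)\,dt-\frac{(\cB S)(0)}y .\]
The next lemma is the key point: they have opposite signs on non-negative functions
that vanish at $0$.

\begin{lem}\label{lem:sign} Let $S\geq0$ with $S(0)=0$ belong to $\cC_f$, resp., $\cC_h$.
Then $(\cA S)(0)\leq0$, resp., $(\cB S)(0)\geq0$, and
\[ \cL_f(S)\geq-\tfrac12(\cA S)(0),\quad\mbox{ resp., }\quad
\cL_h(S)\leq-\big(\tfrac1y-1\big)(\cB S)(0).\]
\end{lem}

\begin{proof} The signs of $(\cA S)(0)=-\int_\R S(r)\sinh^{-2}r\,dr$ and of $(\cB S)(0)$
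are clear.

The integral in $\cL_f(S)$ equals $(\cA T)(0)$ for $T(s):=\int_0^\infty e^{-at}S(s-t)\,dt$.
We write
\[ T=T(0)e_{-a}+T_1\quad\mbox{ with }\quad T_1(s):=\int_0^se^{a(u-s)}S(u)\,du .\]
The first summand contributes $T(0)p(-a)$, which is non-negative because $a<1$. Further,
$T_1(0)=0$, $T_1\leq0$ on $(-\infty,0]$, and $\sinh(u+t)\geq e^t\sinh u$ for $u,t\geq0$.
Hence
\[ (\cA T_1)(0)\geq-\int_0^\infty\frac{T_1(r)}{\sinh^2r}\,dr
=-\int_0^\infty S(u)\int_0^\infty\frac{e^{-at}\,dt}{\sinh^2(u+t)}\,du\geq\frac12(\cA S)(0).\]
The first inequality now follows from $y<1$.

The integral in $\cL_h(S)$ equals $(\cB T)(0)$ for $T(s):=\int_{-\infty}^sS$. Integration
by parts gives
\[ (\cB T)(0)=\int_0^\infty\frac{S(r)-S(-r)}{\sinh r}\,dr\leq(\cB S)(0).\qedhere\]
\end{proof}

We put $\phi_0(x):=\phi(x)-\zeta_\phi x$ and $\eta(u):=e^u-1-u\geq0$. Expanding the
exponential in the definition of $S_{\phi,X}$, we obtain
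\begin{equation}\label{eq:expand}
S_{\phi,X}(s)=e^{\zeta_\phi s}\big(X+d_\phi(X)\,s+J_{\phi,X}(s)\big)+N_{\phi,X}(s),
\end{equation}
where $d_\phi(X):=\phi_0(0)-\phi_0(-X)$ and
\begin{align*}
J_{\phi,X}(s)&:=\int_0^s\big(\phi_0(u)-\phi_0(u-X)-d_\phi(X)\big)\,du,\\
N_{\phi,X}(s)&:=e^{\zeta_\phi s}\int_{-X}^0\eta\big(\phi_0(x+s)-\phi_0(x)\big)\,dx .
\end{align*}
The function $J_{\phi,X}$ vanishes to second order at $0$, and $|J_{\phi,X}''|\leq C$.
Hence $e_{\zeta_\phi}J_{\phi,X}$ stays bounded in $\cC_\phi$. The function $N_{\phi,X}$ is
non-negative, vanishes at $0$, and increases with $X$. Finally, $y=1+2z$ implies that
\begin{equation}\label{eq:dd}
h_0(x)-2f_0(x)=\log\frac{L(\omega)}{\omega\hat G(\omega)^2}\quad\mbox{ for }\quad\omega=e^x\leq1 .
\end{equation}
In particular, $d_h(X)-2d_f(X)$ is bounded by Theorem~\ref{thm:tuning}(b).

\begin{prop}{\rm(The total deviation is finite)}\label{prop:finite}
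The non-negative increasing functions $X\mapsto-(\cA N_{f,X})(0)$ and
$X\mapsto(\cB N_{h,X})(0)$ are bounded. In particular, \eqref{eq:regvar} holds.
\end{prop}

\begin{proof} We expand the square in
\[ D(\tau)\int_0^\infty e^t\big(G(e^t\tau)-e^{-at}G(\tau)\big)^2\,dt\geq0 .\]
With $\int_0^\infty e^{(1-2a)t}dt=1/y$ and $D\Pi=\kappa\Sigma G$, this becomes
\[ \int_0^\infty D\,\Pi_{[t]}\,dt-\frac{D\Pi}y\ \geq\
2\kappa\Big(\int_0^\infty e^{-at}\,\Sigma\,G_{[t]}\,dt-\frac{\Sigma G}y\Big).\]
We multiply by $w_X$, integrate over $\tau$, and apply Proposition~\ref{prop:trace}. The
error terms are integrable in $t$, so that
\begin{equation}\label{eq:key}
\cL_h(S_{h,X})\geq2\kappa\,\cL_f(S_{f,X})-C .
\end{equation}
By \eqref{eq:eigen}, for $\zeta$ near $z$, resp., $y$, we have
\[ \cL_f(e_\zeta)=p(\zeta)\Big(\frac1{a+\zeta}-\frac1y\Big),\qquad
\cL_h(e_\zeta)=q(\zeta)\Big(\frac1\zeta-\frac1y\Big).\]
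These functions vanish at $\zeta=z$, resp., $\zeta=y$, and their derivatives there are
$-p(z)/y^2$ and $-q(y)/y^2$. Inserting \eqref{eq:expand} into \eqref{eq:key} thus gives
\[ 2\kappa\,\cL_f(N_{f,X})-\cL_h(N_{h,X})\leq
\frac{2\kappa\,p(z)\,d_f(X)-q(y)\,d_h(X)}{y^2}+C .\]
The right side is bounded by \eqref{eq:exponent} and \eqref{eq:dd}. The first assertion
now follows from Lemma~\ref{lem:sign}.

It implies that $\eta(\phi_0(x+s)-\phi_0(x))$ is integrable over
$(x,s)\in(-\infty,0]\times[-T,T]$ for every $T>0$. As $\phi_0$ is Lipschitz,
$\phi_0(x+s)-\phi_0(x)$ tends to $0$ for $x\to-\infty$.
\end{proof}

So far we know that $\hat G$ and $L$ vary regularly with the predicted indices. A second
use of the trace formulas removes the slowly varying factor.

\begin{thm}{\rm(Power laws)}\label{thm:main}
For all $m,\kappa>0$ there are constants $A,B>0$ such that the solution at
$\beta=\infty$ satisfies
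\[ G(\tau)\sim A\tau^{-2\Delta}\quad\mbox{ and }\quad D(\tau)\sim B\tau^{4\Delta-2}
\quad\mbox{ for }\quad\tau\to\infty .\]
They are related by $2\pi A^2B=(1-2\Delta)\tan\pi\Delta$.
\end{thm}

\begin{proof} {\bf Part 1:} We show that \eqref{eq:dd} converges for $x\to-\infty$. For
$t\geq0$ put $g_t:=G_{[t]}/\hat G(e^{-t})$. These functions decrease, and
Theorem~\ref{thm:tuning} gives
\[ g_t(\tau)\leq C\max\big(\tau^{-1},\tau^{-(1+\delta)/2}\big).\]
By \eqref{eq:regvar}, their sine transforms converge to $\omega^{a-1}$. By Helly's
Theorem, every sequence $t\to\infty$ has a subsequence along which $g_t$ converges
pointwise. The limit has the sine transform $\omega^{a-1}$, because monotonicity
controls the tails of the improper integrals uniformly. With the constant $s_a$ from
\eqref{eq:power}, it follows that
\begin{equation}\label{eq:gt}
\lim_{t\to\infty}g_t(\tau)=\tau^{-a}/s_a .
\end{equation}
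Since $m^2=\hat\Pi(0)$, we have for $\omega=e^{-t}$
\[ \frac{L(\omega)-\omega^2}{\omega\hat G(\omega)^2}
=2\kappa\int_0^\infty(1-\cos\tau)\,g_t(\tau)^2\,d\tau .\]
The right side converges to a positive number by dominated convergence, and
$\omega^2/L(\omega)\to0$. Hence \eqref{eq:dd} converges, and so does $d_h(X)-2d_f(X)$.

\nin{\bf Part 2:} Since $D\Pi=\kappa\Sigma G$, the case $t=0$ of
Proposition~\ref{prop:trace} shows that
\[ (\cB S_{h,X})(0)-\kappa\,(\cA S_{f,X})(0)\]
converges as $X\to\infty$. We insert \eqref{eq:expand}. The terms with $X$ cancel by
\eqref{eq:exponent}. The terms with $N_{\phi,X}$ converge by
Proposition~\ref{prop:finite}. The terms with $J_{\phi,X}$ converge by \eqref{eq:regvar}
and $|J_{\phi,X}(s)|\leq Cs^2$. Therefore
\[ q'(y)\,d_h(X)-\kappa\,p'(z)\,d_f(X)\]
converges. By \eqref{eq:transv} and \eqref{eq:exponent}, $2q'(y)\neq\kappa p'(z)$. With
Part~1 we conclude that $d_f(X)$ and $d_h(X)$ converge. This means that
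$\omega^{1-a}\hat G(\omega)$ and $\omega^y\hat D(\omega)$ have positive limits for
$\omega\to0$.

\nin{\bf Part 3:} The asymptotics of $G$ now follow from \eqref{eq:gt}. By
\eqref{eq:inversion},
\[ \tau^{1-y}D(\tau)=\frac1\pi\int_0^\infty\tau^{-y}\hat D(s/\tau)\cos s\,ds .\]
The factor $\tau^{-y}\hat D(s/\tau)$ decreases in $s$, is bounded by $Cs^{-y}$, and
converges to a positive multiple of $s^{-y}$. Hence the integral has a positive limit
$B$, and $y-1=4\Delta-2$. In the same way, $\Sigma(\tau)\sim AB\tau^{a-2}$ gives
$\hat\Sigma(\omega)\sim ABs_{2-a}\omega^{1-a}$. Letting $\omega\to0$ in (SD), we get
$A^2Bs_as_{2-a}=1$, which is the stated relation by \eqref{eq:ss}.
\end{proof}

\begin{rem} By Karamata's Tauberian Theorem, the spectral measures satisfy
\[ \rho_G([0,\lambda])\sim\frac{A\lambda^{2\Delta}}{\Gamma(1+2\Delta)}\quad\mbox{ and }\quad
\rho_D([0,\lambda])\sim\frac{B\lambda^{2-4\Delta}}{\Gamma(3-4\Delta)}
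\quad\mbox{ for }\quad\lambda\to0 .\]
So both spectra are gapless, and there is no quasiparticle peak at zero energy.
\end{rem}

\section{The conformal limit at low temperature}
\label{sec:5}

In this section we deduce (P3). The substitution
$\tau\mapsto\frac\beta\pi\sin\frac{\pi\tau}\beta$ is the standard way of passing from the
conformal solution on the line to the one on the circle (\cite{MS16}). We apply it to
the exact zero temperature solution $(G,D)$ and show that the result nearly solves the
thermal equations. Identity \eqref{eq:mono} then forces the true solution to be close
to it.

For $F\in\{G,\Sigma,D,\Pi\}$ and $0\leq\tau\leq\beta$, we put
\[ \tilde F(\tau):=F\Big(\frac\beta\pi\sin\frac{\pi\tau}\beta\Big).\]
Then $\tilde\Sigma=\tilde G\tilde D$ and $\tilde\Pi=\kappa\tilde G^2$. We write
$\tilde F_k$ for the coefficients defined by the integrals in \eqref{eq:coeff}, with $k$
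odd for $G,\Sigma$ and $k$ even for $D,\Pi$. We define {\it residuals} $r_k$ by
\[ 1+r_k:=\begin{cases}\tilde G_k\,(\omega_k+\tilde\Sigma_k)&\mbox{ for odd }k,\\
\tilde D_k\,(\omega_k^2+m^2-\tilde\Pi_k)&\mbox{ for even }k.\end{cases}\]

\begin{lem}\label{lem:resid} For $\beta\to\infty$ we have $\sum_{k\in\Z}r_k^2\to0$. For
large $\beta$, the numbers $\tilde G_k$ and $\tilde D_k$, $k\geq0$, are positive.
\end{lem}

\begin{proof} By Theorem~\ref{thm:main}, $F(\tau)$ is asymptotic to a multiple of
$\tau^{-\alpha}$, where $\alpha=a,\ 2-a,\ 2-2a,\ 2a$ for $F=G,\Sigma,D,\Pi$. By
\eqref{eq:lip}, $\rho_F$ has a finite first moment. Hence
\[ |F^{(j)}(\tau)|\leq C_j\tau^{-j}\min(\tau,\tau^{-\alpha})\quad\mbox{ for }\quad j\geq1 .\]
Since $r_{-k}=r_k$, it suffices to consider $k\geq0$. We assume that $\beta\geq4$.

\nin{\bf Part 1: A uniform bound.} Let $\chi$ be a smooth function on $[0,\infty)$ with
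$\chi=1$ on $[0,\frac14]$, $\chi=0$ on $[\frac34,\infty)$ and $\chi(u)+\chi(1-u)=1$ on
$[0,1]$. Put $Y(\tau):=\chi(\tau/\beta)\tilde F(\tau)-F(\tau)$. For $k\geq1$, the symmetry
of $\tilde F$ shows that $\tilde F_k-\hat F(\omega_k)$ is the imaginary or real part of
$2\int_0^\infty Y(\tau)e^{i\omega_k\tau}d\tau$.

For $\tau\leq\beta/4$, the $j$-th derivative of
$\frac\beta\pi\sin\frac{\pi\tau}\beta-\tau$ is $O(\beta^{-2}\tau^{3-j})$. For
$\tau\geq\beta/4$, we have $Y^{(j)}(\tau)=O(\tau^{-j-\alpha})$. Therefore
\begin{equation}\label{eq:Y}
|Y^{(j)}(\tau)|\leq C_j\beta^{-2}\tau^{2-j}\min(\tau,\tau^{-\alpha})\quad\mbox{ for }\quad\tau>0,\ j\geq0 .
\end{equation}
We split the integral with a smooth cutoff at $\tau\asymp1/\omega_k$ and integrate the
outer part by parts five times. This gives
\begin{equation}\label{eq:Fk}
|\tilde F_k-\hat F(\omega_k)|\leq Ck^{-2}\min(\omega_k^{-2},\omega_k^{\alpha-1}).
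\end{equation}
Each of the functions $\hat G$, $1/\hat G$, $\hat D$, $1/\hat D$ is at least
$c\min(\omega^{-2},\omega^{\alpha-1})$, with $\alpha$ as for $G,\Sigma,D,\Pi$
respectively. As $(G,D)$ solves (SD), it follows that $|r_k|\leq Ck^{-2}$ for $k\geq1$,
uniformly in $\beta$. It also follows that $\tilde G_k$ and $\tilde D_k$ are positive for
all $k$ beyond a bound that does not depend on $\beta$.

\nin{\bf Part 2: Fixed $k$.} We substitute $\tau=\beta u$ and use dominated convergence.
For $F=G,\Sigma,D$, formulas \eqref{eq:power} and \eqref{eq:circle} give
\[ \tilde F_k\sim b_k(\alpha)\,\hat F(2\pi/\beta),\quad\mbox{ where }\quad
b_k(\alpha):=\frac{\Gamma(\frac{k+\alpha}2)}{\Gamma(\frac{k+2-\alpha}2)}>0 .\]
For $\Pi$ we use $m^2=\hat\Pi(0)$ to write
\[ \tilde\Pi_k-m^2=2\int_0^\infty\big(\mathbf 1_{\tau<\beta/2}\,\tilde\Pi(\tau)\cos(\omega_k\tau)-\Pi(\tau)\big)\,d\tau .\]
Here \eqref{eq:Y} provides the majorant near $0$, and we obtain
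$\tilde\Pi_k-m^2\sim b_k(2a)(\hat\Pi(2\pi/\beta)-m^2)$. The terms $\omega_k$ and
$\omega_k^2$ in the definition of $r_k$ are of lower order. Since
$b_k(\alpha)b_k(2-\alpha)=1$, the equations (SD) at $\omega=2\pi/\beta$ now show that
$r_k\to0$. Together with Part~1, this proves both assertions.
\end{proof}

\begin{thm}{\rm(Conformal limit)}\label{thm:thermal}
Let $A,B$ be as in {\rm Theorem~\ref{thm:main}}. For $\beta\to\infty$ we have, locally
uniformly in $u\in(0,1)$,
\[ \beta^{2\Delta}G_\beta(\beta u)\to A\Big(\frac\pi{\sin\pi u}\Big)^{2\Delta}
\quad\mbox{ and }\quad
\beta^{2-4\Delta}D_\beta(\beta u)\to B\Big(\frac\pi{\sin\pi u}\Big)^{2-4\Delta}.\]
The renormalized mass satisfies
\[ m^2-\hat\Pi_\beta(0)\sim\beta^{1-4\Delta}
\Big(B\int_0^1\Big(\frac\pi{\sin\pi u}\Big)^{2-4\Delta}du\Big)^{-1}.\]
\end{thm}

\begin{proof} For odd $k$, let $\xi_k:=\hat G_\beta(\omega_k)/\tilde G_k$ and
$v_k:=1$. For even $k$, let $\xi_k:=\hat D_\beta(\omega_k)/\tilde D_k$ and
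$v_k:=1/(2\kappa)$. For large $\beta$, Lemma~\ref{lem:resid} gives $\xi_k>0$ and
$|r_k|\leq\frac14$ for all $k$. We integrate \eqref{eq:mono} for the pairs
$(G_\beta,D_\beta)$ and $(\tilde G,\tilde D)$. Parseval's formula, (SD) and the definition
of $r_k$ lead to
\[ \sum_{k\in\Z}v_k\,(\xi_k-1)\big(\xi_k^{-1}-1-r_k\big)\geq0 .\]
For $\xi>0$ and $|r|\leq\frac14$ we have $|r(\xi-1)|\leq(\xi-1)^2/(2\xi)+r^2$, as one
sees by treating $\xi\leq2$ and $\xi\geq2$ separately. Hence
\[ \sum_kv_k\frac{(\xi_k-1)^2}{2\xi_k}\leq\sum_kv_kr_k^2\longrightarrow0,\]
so that $\xi_k\to1$ uniformly in $k$. As $m^2-\hat\Pi_\beta(0)=1/(\xi_0\tilde D_0)$, this
proves the last assertion.

By \eqref{eq:Fk} and Part~2 of the preceding proof, the coefficients
$\beta^{a-1}\tilde G_k$ and $\beta^{-y}\tilde D_k$ are bounded uniformly in $k$ and
$\beta$. They converge to the Fourier coefficients of the two asserted limits. The same
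is then true for $G_\beta$ and $D_\beta$, so the convergence holds in the sense of
distributions on $(0,1)$. Since these functions are convex, it is locally uniform.
\end{proof}

\appendix

\section{Some classical integrals}
\label{app:a}

Here we list the integrals used above. Expansion in powers of $e^{-r}$ and the partial
fraction series of $\tan$ and $\cot$ give
\begin{equation}\label{eq:hyp}
\int_0^\infty\frac{\cosh\zeta r-1}{\sinh^2r}\,dr=1-\frac{p(\zeta)}2,\qquad
\int_0^\infty\frac{(\cosh\zeta r-1)\cosh r}{\sinh^2r}\,dr
=\zeta\int_0^\infty\frac{\sinh\zeta r}{\sinh r}\,dr=\frac{q(\zeta)}2 ,
\end{equation}
for $|\zeta|<2$, resp., $|\zeta|<1$.

For $0<\alpha<2$ with $\alpha\neq1$, put
$s_\alpha:=2\Gamma(1-\alpha)\cos\frac{\pi\alpha}2$ and
$c_\alpha:=2\Gamma(1-\alpha)\sin\frac{\pi\alpha}2$. Then, for $\omega>0$,
\begin{equation}\label{eq:power}
2\int_0^\infty\tau^{-\alpha}\sin(\omega\tau)\,d\tau=s_\alpha\omega^{\alpha-1},\qquad
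2\int_0^\infty\tau^{-\alpha}\cos(\omega\tau)\,d\tau=c_\alpha\omega^{\alpha-1},
\end{equation}
where $\cos(\omega\tau)$ has to be replaced by $\cos(\omega\tau)-1$ if $\alpha>1$. The
reflection formula for $\Gamma$ yields
\begin{equation}\label{eq:ss}
s_\alpha s_{2-\alpha}=\frac{2\pi}{1-\alpha}\cot\frac{\pi\alpha}2 .
\end{equation}

On the circle, \cite[3.892.1]{GR07} states that, for $\alpha<1$,
\[ \int_0^1\Big(\frac\pi{\sin\pi u}\Big)^\alpha e^{i\pi ku}\,du
=\frac{e^{i\pi k/2}(2\pi)^\alpha\,\Gamma(1-\alpha)}
{\Gamma(1-\frac{\alpha-k}2)\,\Gamma(1-\frac{\alpha+k}2)} .\]
For $k\geq0$ and $0<\alpha<1$, the reflection formula turns this into
\begin{equation}\label{eq:circle}
\begin{aligned}
\int_0^1\Big(\frac\pi{\sin\pi u}\Big)^\alpha\sin(\pi ku)\,du
&=s_\alpha(2\pi)^{\alpha-1}b_k(\alpha)&&(k\mbox{ odd}),\\
\int_0^1\Big(\frac\pi{\sin\pi u}\Big)^\alpha\cos(\pi ku)\,du
&=c_\alpha(2\pi)^{\alpha-1}b_k(\alpha)&&(k\mbox{ even}).
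\end{aligned}
\end{equation}
By analytic continuation, both formulas remain valid for $1<\alpha<2$, provided that the
second integral is replaced by
\[ 2\int_0^\infty\Big(\mathbf 1_{u<1/2}\Big(\frac\pi{\sin\pi u}\Big)^\alpha\cos(\pi ku)-u^{-\alpha}\Big)\,du .\]

\begin{thebibliography}{PWDWM21}

\bibitem[ANS22]{ANS22} Adamo, M. S., K.-H. Neeb, and J. Schober, {\it Reflection
positivity and Hankel operators---the multiplicity free case}, J. Funct. Anal.
{\bf 283} (2022), 109493

\bibitem[CKP24]{CKP24} Canc\`es, \'E., A. Kirsch, and S. Perrin-Roussel, {\it A
mathematical analysis of IPT-DMFT}, arXiv:2406.03384

\bibitem[ES19]{ES19} Esterlis, I., and J. Schmalian, {\it Cooper pairing of incoherent
electrons: an electron-phonon version of the Sachdev--Ye--Kitaev model}, Phys. Rev. B
{\bf 100} (2019), 115132

\bibitem[FT26]{FT26} Fraser-Taliente, L., {\it Quantum field theories with many fields},
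arXiv:2603.04481

\bibitem[GPSZ26]{GPSZ26} Gamarnik, D., F. Pernice, A. Schmidhuber, and A. Zlokapa,
{\it The free energy limit of the SYK model at high temperature}, arXiv:2605.02768

\bibitem[GR07]{GR07} Gradshteyn, I. S., and I. M. Ryzhik, ``Table of Integrals, Series,
and Products,'' 7th ed., Academic Press, 2007

\bibitem[He26]{He26} He, Y., {\it Free energy and spectral edge of the SYK model},
arXiv:2607.18998

\bibitem[KCA20]{KCA20} Kim, J., X. Cao, and E. Altman, {\it Low-rank
Sachdev--Ye--Kitaev models}, Phys. Rev. B {\bf 101} (2020), 125112

\bibitem[MS16]{MS16} Maldacena, J., and D. Stanford, {\it Remarks on the
Sachdev--Ye--Kitaev model}, Phys. Rev. D {\bf 94} (2016), 106002

\bibitem[PWDWM21]{PWDWM21} Pan, G., W. Wang, A. Davis, Y. Wang, and Z. Y. Meng,
{\it Yukawa-SYK model and self-tuned quantum criticality}, Phys. Rev. Research {\bf 3}
(2021), 013250

\bibitem[PGES23]{PGES23} Patel, A. A., H. Guo, I. Esterlis, and S. Sachdev,
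{\it Universal theory of strange metals from spatially random interactions}, Science
{\bf 381} (2023), 790--793

\bibitem[SSV12]{SSV12} Schilling, R. L., R. Song, and Z. Vondra\v cek, ``Bernstein
Functions. Theory and Applications,'' 2nd ed., de Gruyter, 2012

\bibitem[Wa20]{Wa20} Wang, Y., {\it Solvable strong-coupling quantum-dot model with a
non-Fermi-liquid pairing transition}, Phys. Rev. Lett. {\bf 124} (2020), 017002

\bibitem[Wi66]{Wi66} Widom, H., {\it Hankel matrices}, Trans. Amer. Math. Soc.
{\bf 121} (1966), 1--35

\bibitem[WJHL26]{WJHL26} Windey, A., C. H. Johansen, P. Hauke, and A. Legramandi,
{\it Closed- and open-system characterization of the Yukawa-SYK model in real time},
arXiv:2611.04704

\end{thebibliography}
\end{document}
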